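\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amscd,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fL}{\mathfrak L}
\newcommand{\Assoc}{{\mathcal A}ssoc}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\Operads}{Operads}
\DeclareMathOperator{\Bimod}{Bimod}
\DeclareMathOperator{\Lmod}{Lmod}
\DeclareMathOperator{\Wbimod}{Wbimod}
\DeclareMathOperator{\Wlmod}{Wlmod}
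\DeclareMathOperator*{\holim}{holim}
\newcommand{\hOp}{\widetilde{\Operads}}
\newcommand{\hBi}{\widetilde{\Bimod}}
\newcommand{\hWb}{\widetilde{\Wbimod}}
\newcommand{\hWl}{\widetilde{\Wlmod}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Delooping totalizations]{Delooping totalizations: the exact range and the action of little cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition on a reduced operad for its spaces of weak bimodule maps to deloop as spaces of bimodule maps. Under a finiteness assumption the condition forces the operad to have the homology of a little cubes operad. We also show that the totalization of a multiplicative operad deloops compatibly with the McClure--Smith action, and that on framed long knots this action agrees with Budney's.
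\end{abstract}

\maketitle

\section{Introduction}

The components of a multiplicative operad, that is, of a non-$\Sigma$ operad $\cO$ under the associative operad, form a cosimplicial space. Its homotopy totalization carries the McClure--Smith action of an $E_2$-operad \cite{MS1,MS2}. Turchin \cite{Tu} and, independently, Dwyer and Hess \cite{DH} proved that if $\cO(0)\simeq\cO(1)\simeq *$, then there is an equivalence of spaces
\begin{equation}\label{eq:tu}
\Tot\cO(\bullet)\simeq\Omega^2\,\hOp(\Assoc,\cO).
\end{equation}
(A tilde indicates a derived mapping space.) In this paper we determine which operads can take the place of $\Assoc$, and we show that the delooping respects the McClure--Smith action.

Both proofs of \eqref{eq:tu} regard $\Tot\cO(\bullet)$ as a space of maps of weak bimodules and deloop it in two steps, first to bimodules and then to operads. Batanin and De Leger \cite{BDL} replaced the two contractibility assumptions by two fiber sequences. Ducoulombier \cite{Du} extended the second step to all operads in the source. Ducoulombier and Turchin \cite{DT} extended the first step. For an operad $\cP$ with $\cP(0)=*$, $\cP(1)\simeq *$ that satisfies a homotopy recurrence relation, and a map of bimodules $\cP\to M$ with $M(0)=*$, they proved
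\begin{equation}\label{eq:dt}
\hWb(\cP,M)\simeq\Map_*\bigl(\Sigma\cP(2),\hBi(\cP,M)\bigr),
\end{equation}
together with its truncated versions. Their only examples are the little cubes operads, and they ask for others. For little cubes see also \cite{BW,DL}, and \cite{DTW} for targets with non-contractible $\cO(1)$. Closely related fiber sequences for algebras over little cubes are due to Lurie \cite[\S5.3.2]{HA} and Francis \cite{Fr}.

Part~\ref{part1} finds the exact range of \eqref{eq:dt}. The fiber of the map $\cP(k+1)\to\cP(k)$ that forgets an input receives $k$ maps from $\cP(2)$. We call $\cP$ \emph{homologically coherent} if attaching cones along these maps always gives an acyclic space. Theorem~\ref{t:first} says that a natural equivalence of the form \eqref{eq:dt}, with any pointed space in place of $\Sigma\cP(2)$, exists \emph{if and only if} $\cP$ is homologically coherent. It holds for each truncation, and it needs no assumption on $M$ once the left-hand side is replaced by its fiber over $M(0)$.

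The condition is very rigid. If $\cP(2)$ has homology of finite type, it forces $\Sigma\cP(2)$ to be a sphere $S^m$, $0\le m\le\infty$, and $\cP$ to have the homology of the little $m$-cubes operad (Theorem~\ref{t:class}). For simply connected operads the converse holds as well (Theorem~\ref{t:converse}). For homologically coherent $\cP$ with $\cP(2)\neq\emptyset$ and an arbitrary map of operads $\cP\to\cO$ we get a fiber sequence
\begin{equation}\label{eq:seq}
\Map_*\bigl(\Sigma^2\cP(2),\cM(\cP,\cO)\bigr)\to\hWb(\cP,\cO)\to\cO(0),
\end{equation}
see Theorem~\ref{t:second}. Here $\cM(\cP,\cO)$ is the space of operad maps modulo conjugation by the invertible elements of $\cO(1)$.

In Part~\ref{part2} the source is the little cubes operad $\cC_m$. We prove that \emph{every} natural action of an $E_{m+1}$-operad on $\hWb(\cC_m,\cO)$ restricts on the fiber in \eqref{eq:seq} to the standard action on an $(m+1)$-fold loop space (Theorem~\ref{t:action}). In particular every multiplicative operad gives a fiber sequence
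\begin{equation}\label{eq:ms}
\Omega^2\cM(\Assoc,\cO)\to\Tot\cO(\bullet)\to\cO(0)
\end{equation}
whose first map is a map of $E_2$-algebras for the McClure--Smith action. So the two sides of \eqref{eq:tu} are equivalent as $E_2$-algebras. We do not claim that the particular maps constructed in \cite{Tu,DH} have this property.

The space of framed long knots in $\R^n$, $n\ge4$, has two classical actions of little squares. One is Budney's \cite{Bu}. The other comes from the cosimplicial model, and Salvatore \cite{Sa}, who constructed it, expected it to coincide with the first. We prove this in Theorem~\ref{t:knots}. Budney's action was compared with the delooping given by smoothing theory in \cite{ST}.

Some of our methods are borrowed. The reduction to free algebras in Section~\ref{s:first} follows an idea of Lurie and Francis, and our condition is a homological weakening of one of the pushout conditions in Lurie's definition of a coherent operad \cite[\S3.3.1]{HA}. Part~\ref{part2} depends on the theorem of Horel, Krannich and Kupers \cite{HKK} that self-maps of little cubes operads are equivalences. It reduces the problem to the operads $G^\bullet$ built from a group, for which a comparison of cacti and little discs actions was made by Hepworth \cite{He}.

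Two limitations should be stated. First, passing to the fiber in \eqref{eq:ms} cannot be avoided: if $\cO(k)=\mathbb N$ for all $k$, with composition by addition, then $\Tot\cO(\bullet)$ is the monoid $\mathbb N$, which has no delooping. Second, our classification is homological. There are homologically coherent operads not equivalent to little cubes (Example~\ref{ex:new}), but we do not know whether there is one that is simply connected and of finite type.

\section{Modules over an operad}

\subsection{Conventions}
Spaces are simplicial sets, and a topological space stands for its singular complex. Equivalences are weak equivalences. Fibers, limits and colimits are the homotopy ones unless called strict. We pass freely from a model category to its $\infty$-category, and naturality is understood in the latter. Operads are symmetric, except for multiplicative ones.

Throughout, $\cP$ is an operad with $\cP(0)=*$, $\cP(1)\simeq *$ and free symmetric group actions. We put $S=\cP(2)$, and call $\cP$ \emph{reduced} if $\cP(1)=*$. The operad $\Assoc\simeq\cC_1$ and the Fulton--MacPherson operads $\cF_m\simeq\cC_m$, $0\le m\le\infty$, are reduced. Equivalent operads of this kind have Quillen equivalent categories of (weak) bimodules \cite{DFT}, so results about $\cF_m$ apply to $\cC_m$.

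\subsection{(Truncated) modules}
Fix $1\le N\le\infty$; it appears as a subscript when it matters. Let $\Seq$ be the category of sequences of $\Sigma_k$-spaces $M(k)$, $k\le N$, viewed as functors on finite sets and bijections. It has the tensor product
\[
(M\otimes M')(I)=\coprod_{I=J\sqcup J'}M(J)\times M'(J').
\]
We write $X[k]$ for $X$ placed in arity $k$. Right $\cP$-modules are closed under $\otimes$, and $\cP^{\otimes n}$ is the free one on a generator of arity $n$. The right module $U(I)=\cP(I\sqcup\{0\})$ is a monoid under composition at the input $0$. We use four categories:
\begin{itemize}
\item $\Bimod$, the $\cP$-algebras in right modules (bimodules);
\item $\Lmod$, the $\cP$-algebras in $\Seq$ (left modules);
\item $\Wbimod$, the left $U$-modules in right modules (weak, or infinitesimal, bimodules);
\item $\Wlmod$, the left $U$-modules in $\Seq$ (weak left modules).
\end{itemize}
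The first and third are the categories of \cite{Tu,DT}. Each of the four has a simplicial model structure with aritywise equivalences and fibrations \cite{BM}. Colimits of weak modules are computed aritywise. Every weak bimodule is an iterated colimit of the free ones $U\otimes\cP^{\otimes n}$, $n\le N$. The module $U$ is free on a point of arity zero in both $\Wbimod$ and $\Wlmod$.

A bimodule or left module $M$ is \emph{pointed} if it is given a map from $\cP$. It then has distinguished elements $\mathbf 1\in M(0)$ and $x\in M(1)$, and $p\cdot y=p(y,x,\dots,x)$ makes it a weak module. Let $\fB$ and $\fL$ be the $\infty$-categories of pointed bimodules and pointed left modules.

For a space $X$, the sequence $X^\bullet=\{X^k\}$ is a bimodule. The left action concatenates, and the right action repeats and deletes coordinates. A base point of $X$ makes it pointed. As a left module, $\cP\times X^\bullet$ is free on $X[1]$.

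\begin{lemma}\label{l:forget}
\textup{(i)} The functors $u\colon\Bimod\to\Lmod$ and $u\colon\Wbimod\to\Wlmod$ that forget the right action are left Quillen. Their right adjoints $c$ commute with the passage from pointed modules to weak modules.

\textup{(ii)} For a pointed space $X$ there are natural equivalences
\[
\fB(\cP\times X^\bullet,M)\simeq\Map_*(X,\hBi(\cP,M)),\qquad
\fL(\cP\times X^\bullet,L)\simeq\Map_*(X,L(1)).
\]
\end{lemma}

\begin{proof}
(i) The forgetful functor from right modules to $\Seq$ is strong symmetric monoidal, with right adjoint $cL(n)=\Seq(\cP^{\otimes n},L)$. Hence the adjunction lifts to $\cP$-algebras and to $U$-modules. The symmetric groups act freely on $\cP^{\otimes n}$, so $c$ preserves fibrations and trivial fibrations. If $L$ is a pointed left module, the counit $ucL\to L$ is a map of pointed left modules, hence of weak left modules. Its adjoint is the identity of $cL$, so the two weak bimodule structures on $cL$ coincide.

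(ii) The left module $\cP$ is free, hence cofibrant. Let $\cP'\to\cP$ be a cofibrant replacement of bimodules. Applying $u$, we see that its pushout along any cofibration is an equivalence. Thus strict bimodules under $\cP$ model derived ones. The maps $p\mapsto(p,a,\dots,a)$, $a\in X$, exhibit $\cP\times X^\bullet$ as the colimit in $\Lmod$ of the constant diagram $\cP$ indexed by $X$, since the free functor preserves colimits. The same holds in $\Bimod$, because $u$ preserves colimits and reflects equivalences. Both formulas follow.
\end{proof}

For a weak left module $Y$, let $\kappa Y$ be the mapping cone of the action map $S\times Y(0)\to Y(1)$, pointed at the cone point.

\begin{lemma}\label{l:kappa}
Let $M$ be a weak bimodule, $X$ a pointed space, and $e\colon M(1)\to X$ a map that sends the image of $S\times M(0)$ to the base point. Suppose that the maps $M(n)\to M(1)^n\to X^n$, $n\geq 0$, given by the right action of $\cP(0)$ and by $e$, are equivalences. Then $f\mapsto e\circ f_1$ is an equivalence
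\[
\hWb(Y,M)\to\Map_*(\kappa Y,X)
\]
for every weak bimodule $Y$.
\end{lemma}

\begin{proof}
Both sides send colimits in $Y$ to limits, so we may take $Y=U\otimes\cP^{\otimes n}$. Then $Y(0)=\cP(1)$, and $Y(1)$ is the disjoint union of $S$ and $n$ copies of $\cP(1)^2$. So $\kappa Y\simeq\{1,\dots,n\}_+$, and our map is $M(n)\to X^n$.
\end{proof}

\subsection{Acyclic maps}\label{ss:acyclic}
A map of spaces is \emph{acyclic} if its fibers have the integral homology of a point. Such a map is a homology equivalence, and the converse holds if the components of the target are simply connected \cite{HH}.

A morphism $X\to Y$ of an $\infty$-category is an \emph{epimorphism} if the codiagonal $Y\sqcup_XY\to Y$ is an equivalence. Equivalently, $\Map(Y,T)\to\Map(X,T)$ is an inclusion of path components for every $T$. For spaces, the fibers of the codiagonal are the unreduced suspensions of the fibers of the map, so the epimorphisms are the acyclic maps. Consequently a map of weak left modules is an epimorphism exactly when it is acyclic in each arity.

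\part{The range of the delooping}\label{part1}

In this part $\cP$ is reduced.

\section{Homologically coherent operads}

Label the inputs of $\cP(k+1)$ by $0,\dots,k$, and consider the commutative square
\begin{equation}\label{eq:square}
\begin{CD}
\coprod_{i=1}^k\cP(k)\times S @>>> \cP(k+1)\\
@VVV @VVV\\
\coprod_{i=1}^k\cP(k) @>>> \cP(k).
\end{CD}
\end{equation}
On the $i$-th summand the top map is $(p,s)\mapsto p\circ_is$, where the inputs of $s$ get the labels $0$ and $i$. The right map inserts $\cP(0)$ into the input $0$. Let $A(k)$ be the homotopy pushout of the other three corners, and let $\alpha_k\colon A(k)\to\cP(k)$ be the induced map. A fiber of $\alpha_k$ is a fiber of $\cP(k+1)\to\cP(k)$ with $k$ cones on $S$ attached. The maps $\alpha_0$ and $\alpha_1$ are always equivalences.

\begin{definition}
The operad $\cP$ is \emph{homologically $N$-coherent} if $\alpha_k$ is acyclic for all $k\le N$. For $N=\infty$ we call it \emph{homologically coherent}.
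\end{definition}

\begin{example}\label{ex:new}
For $\cF_m$, the fiber of $\cF_m(k+1)\to\cF_m(k)$ is equivalent to $\R^m$ minus $k$ points, and the copies of $S$ are small spheres around these points. So all $\alpha_k$ are equivalences.

For other examples, take a finite acyclic complex $X$ that is not simply connected. Let $\cQ(k)$ be the space of functions from the two-element subsets of $\{1,\dots,k\}$ to $X$. In a composite, a pair of inputs is evaluated in the inner operation if both belong to it, and in the outer operation otherwise. The operad $\cF_m\times\cQ$ is not equivalent to a little cubes operad. It is homologically coherent, because the fibers in \eqref{eq:square} are only multiplied by powers of $X$.
\end{example}

The spaces $A(k)$ form a weak left module. Let $CS$ be the cone on $S$, which is a point if $S$ is empty. Then $A$ is the strict pushout
\begin{equation}\label{eq:A}
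U\longleftarrow U\otimes S[1]\longrightarrow U\otimes CS[1],
\end{equation}
where the left map extends the identification $S=U(1)$. The map $U\to A$ is a cofibration, and the $\alpha_k$ form a map $\alpha\colon A\to\cP$ of weak left modules under $U$.

\section{First delooping}\label{s:first}

Put $K=CS/S$, a model of $\Sigma\cP(2)$. For a pointed bimodule $M$, let $\Phi(M)$ be the fiber of $\hWb(\cP,M)\to M(0)$ over $\mathbf 1$.

\begin{theorem}\label{t:first}
Let $\cP$ be a reduced operad and $1\le N\le\infty$. The natural pointed map
\[
\theta\colon\Map_*\bigl(K,\hBi_N(\cP,M)\bigr)\to\Phi_N(M)
\]
constructed below commutes with truncation, and the following are equivalent.

\textup{(i)} $\cP$ is homologically $N$-coherent.

\textup{(ii)} $\theta$ is an equivalence for every pointed $N$-truncated bimodule $M$.

\textup{(iii)} For some pointed space $K'$ there is a natural equivalence $\hWb_N(\cP,M)\simeq\Map_*(K',\hBi_N(\cP,M))$ on pointed $N$-truncated bimodules with $M(0)\simeq *$.
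\end{theorem}

Clearly (ii) implies (iii). We prove the other implications by comparing corepresenting objects after forgetting the right action.

\subsection{Construction of $\theta$}
The space $\Phi(M)$ consists of derived maps $\cP\to M$ of weak bimodules under $U$. The forgetful functor from pointed bimodules to weak bimodules under $U$ is right Quillen, so $\Phi\simeq\fB(R,-)$ for a pointed bimodule $R$.

For a pointed left module $L$, let $\Phi^\ell(L)$ be the fiber of $\hWl(\cP,L)\to L(0)$ over $\mathbf 1$. By Lemma~\ref{l:forget}(i),
\[
\fL(uR,L)\simeq\fB(R,cL)\simeq\Phi(cL)\simeq\Phi^\ell(L).
\]
Thus $uR$ corepresents $\Phi^\ell$, and its universal element is obtained from that of $R$ by forgetting the right action.

By \eqref{eq:A}, a map $A\to L$ under $U$ is a map $CS\to L(1)$ that sends $s\in S$ to $s(\mathbf 1,x)$. This element equals $x$, since $\cP(1)=*$. So restriction along $\alpha$ gives a natural map
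\[
\rho\colon\Phi^\ell(L)\to\Map_*(K,L(1))\simeq\fL(\cP\times K^\bullet,L).
\]
It is precomposition with a morphism $\psi\colon\cP\times K^\bullet\to uR$.

The composite of $\Phi(K^\bullet)\to\Phi^\ell(K^\bullet)$ with $\rho$ is an equivalence onto $\Map_*(K,K)$. Indeed, it is the map of Lemma~\ref{l:kappa} for $Y=\cP$, up to the equivalences
\[
\kappa\cP\longleftarrow\kappa A=CS\cup_SCS\longrightarrow K.
\]
Choose $\iota\in\Phi(K^\bullet)$ that maps to $\id_K$, and put
\[
\omega=(\id,\iota)\in\Phi(\cP)\times\Phi(K^\bullet)\simeq\Phi(\cP\times K^\bullet).
\]
We make this choice for $N=\infty$ and use its truncations for finite $N$.

By Lemma~\ref{l:forget}(ii), the source of $\theta$ is $\fB(\cP\times K^\bullet,M)$. Define $\theta(f)=f_*\omega$. Thus $\theta$ is precomposition with the morphism $\chi\colon R\to\cP\times K^\bullet$ that classifies $\omega$. Since $\rho(\omega)=\id_K$, we have
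\begin{equation}\label{eq:retract}
u\chi\circ\psi\simeq\id.
\end{equation}

\subsection{Sufficiency}
\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)}]
By Subsection~\ref{ss:acyclic}, $\alpha$ is an epimorphism of weak left modules. Hence $\hWl(\cP,L)\to\hWl(A,L)$ is an inclusion of path components for every $L$, and so is the map $\rho$ of fibers over $L(0)$. This says that $\psi$ is an epimorphism in $\fL$. By \eqref{eq:retract}, $\psi\circ u\chi\circ\psi\simeq\psi$, and therefore $\psi\circ u\chi\simeq\id$. So $\psi$ and $u\chi$ are equivalences. Then $\chi$ is an equivalence, and so is $\theta$.
\end{proof}

\subsection{Necessity}
\begin{proof}[Proof that \textup{(iii)} implies \textup{(i)}]
We first show that $\rho$ is an equivalence. For $1\le k\le N$, truncation of (weak) left modules to arities $\le k$ has a right Quillen right adjoint, which puts a point in each higher arity. Evaluating $\rho$ on such modules shows that the $k$-truncation of $\psi$ is the morphism $\psi$ of the $k$-truncated theory. Condition (i) always holds for $k=1$. So by the previous proof $\psi$ is an equivalence in arities $0$ and $1$, and in particular $R(0)\simeq *$.

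Now (iii) and the Yoneda lemma give $R\simeq\cP\times(K')^\bullet$. Thus $\psi$ is a map between left modules that are free on their arity one parts, and it is an equivalence on these parts. Hence it is an equivalence. It follows that
\begin{equation}\label{eq:rho}
\rho\colon\Phi^\ell_k(L)\to\Map_*(K,L(1))
\end{equation}
is an equivalence for all $1\le k\le N$ and all pointed $k$-truncated left modules $L$.

Next we show by induction that $\alpha_k$ is acyclic. Let $k\ge2$, and work with $k$-truncated modules. Let $t$ be the truncation of weak left modules to arities $<k$, and $\lambda$ its derived left adjoint. Both preserve colimits and free modules on generators of arity $<k$. Therefore $t\lambda\simeq\id$, and $\lambda tA\simeq A$ by \eqref{eq:A}. Put $A'=\lambda t\cP$, so that $\alpha$ factors as $A\to A'\to\cP$. By induction $t\alpha$ is an epimorphism. Since $\lambda$ preserves pushouts, $A\to A'$ is an epimorphism too, and $A(k)\to A'(k)$ is acyclic.

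It remains to treat $A'(k)\to\cP(k)$. The map $A'\to\cP$ is an equivalence in arities $<k$, and a weak left module concentrated in arity $k$ is free. So $\cP$ is the pushout of $A'\leftarrow A'(k)[k]\to\cP(k)[k]$. Consequently the fiber of $\Phi^\ell_k(L)\to\Phi^\ell_{k-1}(L)$ over the base point is the space of derived $\Sigma_k$-maps $\cP(k)\to L(k)$ under $A'(k)$. By \eqref{eq:rho} this space is contractible.

Every $\Sigma_k$-space $X$ under $\cP(k)$ occurs as $L(k)$. Indeed, put $L(j)=\cP(j)$ for $j<k$. Compute $p(y_1,\dots,y_n)$ in $\cP$ if all $y_i$ have arity $<k$, mapping the result to $X$ if it has arity $k$. If some $y_i$ has arity $k$, the others have arity zero, and we let the result be $y_i$.

Therefore $\cP(k)\sqcup_{A'(k)}\cP(k)$ is initial among $\Sigma_k$-spaces under $\cP(k)$. This says that $A'(k)\to\cP(k)$ is an epimorphism. So $\alpha_k$ is a composite of two acyclic maps.
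\end{proof}

\section{Homology of the operads that deloop}

The second stage of the tower already determines the exponent in \eqref{eq:dt}. Below, $S^\infty$ is a contractible space.

\begin{theorem}\label{t:class}
Let $\cP$ be reduced and homologically $2$-coherent.

\textup{(i)} Over every field, the reduced homology of $\cP(2)$ has total dimension at most one.

\textup{(ii)} Suppose that $H_*(\cP(2);\Z)$ is finitely generated in each degree. Then $\Sigma\cP(2)\simeq S^m$ for some $0\le m\le\infty$. If $\cP$ is homologically coherent, then $H_*(\cP;\Z)\cong H_*(\cF_m;\Z)$ as operads.
\end{theorem}

\begin{theorem}\label{t:converse}
Let $\cP$ be reduced, with $H_*(\cP(2);\Z)$ finitely generated in each degree. Suppose that every path component of every $\cP(k)$ is simply connected. Then the conditions of Theorem~\ref{t:first} hold for $N=\infty$ if and only if $H_*(\cP;\Z)\cong H_*(\cF_m;\Z)$ as operads for some $0\le m\le\infty$.
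\end{theorem}

If $S$ is empty, then $\cP=\cF_0$ and both theorems are clear. Assume that $S\ne\emptyset$. Let $H$ denote homology with coefficients in a field, or in $\Z$ when $H_*(S;\Z)$ is free. Let $V\subset H(S)$ be the kernel of the augmentation $\varepsilon$. Both vertical maps in \eqref{eq:square} have sections; for the right one, take $p\mapsto s(x_0,p)$ with a fixed $s\in S$. By the Mayer--Vietoris sequence, $\alpha_k$ is an $H$-isomorphism if and only if operadic composition gives an isomorphism
\begin{equation}\label{eq:mv}
\bigoplus_{i=1}^kH\cP(k)\otimes V\xrightarrow{\ \cong\ }\ker\bigl(H\cP(k+1)\to H\cP(k)\bigr).
\end{equation}

\subsection{Arity three}
Let $\tau$ be the involution of $S$. Let $\pi_{ij}\colon\cP(3)\to S$ keep the inputs $x_i,x_j$, in this order, so that $\pi_{ji}=\tau\pi_{ij}$. With indices in $\Z/3$, define
\begin{gather*}
j_i\colon S\times S\to\cP(3),\qquad j_i(a,b)=a\bigl(b(x_{i+1},x_{i+2}),x_i\bigr),\\
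q_i=(\pi_{i,i+1},\pi_{i,i+2})\colon\cP(3)\to S\times S.
\end{gather*}
We have $\pi_{i+1,i+2}j_i(a,b)=b$ and $\pi_{i+1,i}j_i(a,b)=\pi_{i+2,i}j_i(a,b)=a$. Hence $q_ij_i$, $q_{i+1}j_i$ and $q_{i+2}j_i$ send $(a,b)$ to $(\tau a,\tau a)$, $(b,a)$ and $(a,\tau b)$. Use the same letters for the maps on homology, and let $\sigma$ be the graded flip. On $V\otimes V$ we get
\begin{equation}\label{eq:q}
q_ij_i=0,\qquad q_{i+1}j_i=\sigma,\qquad q_{i+2}j_i=1\otimes\tau.
\end{equation}

\begin{lemma}\label{l:three}
Assume \eqref{eq:mv} for $k=2$.

\textup{(i)} On $V\otimes V$ one has $\sigma=-1\otimes\tau$.

\textup{(ii)} The map $(\pi_{12},\pi_{23},\pi_{31})\colon H\cP(3)\to H(S\times S\times S)$ is injective.
\end{lemma}

\begin{proof}
Let $y\in H\cP(3)$ be killed by each of $\pi_{12}$, $\pi_{23}$ and $\pi_{31}$. By \eqref{eq:mv}, with the extra input named $x_3$, we can write $y=-j_1w_1-j_2w_2$ with $w_1,w_2\in H(S)\otimes V$. Applying $\pi_{23}$ and $\pi_{31}$ gives $(\varepsilon\otimes1)w_1=(\varepsilon\otimes1)w_2=0$. So $w_1,w_2\in V\otimes V$.

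If $y$ is in the kernel in (ii), it is also killed by $q_2$ and $q_1$. Then \eqref{eq:q} gives $w_1=w_2=0$, which proves (ii).

For (i), take any $w_3\in V\otimes V$. The class $y=j_3w_3$ is killed by all three projections, so $j_1w_1+j_2w_2+j_3w_3=0$ with all $w_i\in V\otimes V$. Applying $q_i$ gives $\sigma w_{i-1}+(1\otimes\tau)w_{i+1}=0$. That is, $w_{i+1}=\Theta w_{i-1}$ for $\Theta=-(1\otimes\tau)\sigma$. Using this three times gives $w_3=\Theta^3w_3$, so $\Theta^3=1$. But $\Theta^2=\tau\otimes\tau$, so $\Theta^4=1$. Hence $\Theta=1$.
\end{proof}

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem~\ref{t:class}]
For nonzero homogeneous $v,v'\in V$, Lemma~\ref{l:three}(i) reads $\pm v'\otimes v=-v\otimes\tau v'$. Over a field this makes $v'$ a multiple of $v$, which proves (i).

In case (ii), a nonzero cyclic torsion summand would contribute two dimensions modulo some prime. So the reduced integral homology of $S$ is zero, or is $\Z$ in a single degree $m-1$. If $S$ is connected, $\Sigma S$ is simply connected, so it is contractible or equivalent to $S^m$. Otherwise $m=1$, the space $S$ has two acyclic components, and $\Sigma S\simeq S^1$.

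Now let $\cP$ be homologically coherent, and use integral coefficients. If $V=0$, then \eqref{eq:mv} shows that every $\cP(k)$ is acyclic; this is the case $m=\infty$. Otherwise \eqref{eq:mv} shows by induction that $H\cP(k)$ is free of rank $k!$, and that in positive arities $H\cP$ is generated by $H(S)$.

Taking $v=v'$ above gives $\tau v=(-1)^mv$. It follows that $H(S)\cong H\cF_m(2)$ as coalgebras with involution. Indeed, for $m\ge2$ the generator of $V$ is primitive, and for $m=1$ the involution exchanges the two components. The maps $(\pi_{12},\pi_{23},\pi_{31})j_i$ are built from the diagonal of $S$ and $\tau$. So by Lemma~\ref{l:three}(ii), the relations of arity three among the generators depend only on this coalgebra with involution. They are therefore the same for $\cP$ and $\cF_m$.

In positive arities $H\cF_m$ is the associative operad for $m=1$ and the $m$-Poisson operad for $m\ge2$ \cite{Co,Si2}. These are presented by binary generators and relations of arity three. We get a surjection $H\cF_m\to H\cP$, which is bijective since both sides are free of rank $k!$ in arity $k$. It respects composition with the arity zero operation, because it does so on generators.
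\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:converse}]
Necessity is Theorem~\ref{t:class}. Conversely, \eqref{eq:mv} is a statement about the homology operad, and it holds for $\cF_m$. So each $\alpha_k$ is a homology equivalence. Its target has simply connected components, so it is acyclic.
\end{proof}

\section{Second delooping}

Let $\eta\colon\cP\to\cO$ be a map of operads. Denote by $\cM(\cP,\cO)$ the space of derived maps of \emph{colored} operads, pointed at $\eta$. It is the maximal subgroupoid of the $\infty$-category $\Alg_\cP(\cO)$ of $\cP$-algebras in $\cO$. By \cite[\S2.3]{HKK} there is a fiber sequence
\[
\hOp(\cP,\cO)\to\cM(\cP,\cO)\to B\cO(1)^\times,
\]
where $\cO(1)^\times$ is the union of the invertible components of $\cO(1)$. In particular $\cM(\cP,\cO)\simeq\hOp(\cP,\cO)$ if $\cO(1)\simeq *$.

\begin{theorem}\label{t:second}
Let $\cP$ be reduced and homologically coherent, with $\cP(2)\ne\emptyset$. For every operad $\cO$ under $\cP$ there is a natural pointed equivalence
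\[
\Map_*\bigl(\Sigma^2\cP(2),\cM(\cP,\cO)\bigr)\simeq\Phi(\cO),
\]
and hence a fiber sequence \eqref{eq:seq}.
\end{theorem}

\begin{proof}
For an operad $\cQ$, let $\cR_\cQ$ be the $\infty$-category of right $\cQ$-modules. It is the category of presheaves on the symmetric monoidal envelope of $\cQ$, with Day convolution. By the Yoneda lemma, $\cQ$ is the endomorphism operad of the object $\cQ\in\cR_\cQ$. Hence $\Alg_\cP(\cO)$ is a full subcategory of $\Alg_\cP(\cR_\cO)$, and $\Omega\cM(\cP,\cO)$ is the automorphism space of the $\cP$-algebra $\cO\in\cR_\cO$.

Induction $\cR_\cP\to\cR_\cO$ is symmetric monoidal and left adjoint to restriction, and it sends the $\cP$-algebra $\cP$ to $\cO$. So the endomorphisms of the $\cP$-algebra $\cO$ are the maps $\cP\to\cO$ in $\Alg_\cP(\cR_\cP)$. As the symmetric groups act freely on $\cP$, this $\infty$-category is presented by $\Bimod$, by the rectification theorem \cite[\S7]{PS}.

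Thus $\Omega\cM(\cP,\cO)$ is naturally a union of components of $\hBi(\cP,\cO)$ that contains $\eta$. Since $K$ is connected, these two spaces have the same pointed maps from $K$. Now apply Theorem~\ref{t:first}.
\end{proof}

\subsection{Multiplicative operads}\label{ss:mult}
Weak bimodules over the non-$\Sigma$ associative operad are cosimplicial spaces \cite{Tu}. Their symmetrization $Y(k)\mapsto Y(k)\times\Sigma_k$ is left Quillen and preserves equivalences. So $\hWb(\Assoc,\cQ)\simeq\Tot\cQ(\bullet)$ for a symmetric operad $\cQ$ under $\Assoc$.

Let $\cQ$ be the symmetrization of a multiplicative operad $\cO$. Then $\cO$ is the fiber of $\cQ\to\Assoc$ over the identity permutations. The cosimplicial set $\Assoc(\bullet)$ has a one-point totalization, so $\cO\subset\cQ$ is an equivalence on totalizations. In the same way, the non-$\Sigma$ space $\hOp(\Assoc,\cO)$ is a union of components of $\hOp(\Assoc,\cQ)$. With $\cM(\Assoc,\cO):=\cM(\Assoc,\cQ)$, Theorem~\ref{t:second} gives the sequence \eqref{eq:ms}, and \eqref{eq:tu} as a special case.

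\subsection{Stages of the tower}
Let $\cO^{(N)}$ be the derived endomorphism operad of $\cO$ in $N$-truncated right $\cO$-modules. There is a map $\cO\to\cO^{(N)}$, which is an equivalence in arities $\le N$.

\begin{proposition}\label{p:stages}
If $\cO(0)\simeq *$, then $\hWb_N(\cP,\cO)\simeq\hWb(\cP,\cO^{(N)})$.
\end{proposition}

\begin{proof}
Let $\cQ$ be $\cP$ or $\cO$. In arities $j\le N$, the right module $\cQ^{\otimes n}$ is the colimit of the $\cQ^{\otimes I}$ over the subsets $I\subset\{1,\dots,n\}$ with $|I|\le N$. Indeed, $\cQ^{\otimes n}(j)$ has a summand for each function $f\colon\{1,\dots,j\}\to\{1,\dots,n\}$. This summand occurs for those $I$ that contain the image of $f$, and they form a poset with a least element.

Taking $\cQ=\cO$ gives $\cO^{(N)}(n)\simeq\holim_I\cO(I)$. Taking $\cQ=\cP$ then shows that the restriction
\[
\hWb(Y,\cO^{(N)})\to\hWb_N(Y,\cO^{(N)})\simeq\hWb_N(Y,\cO)
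\]
is an equivalence for $Y=U\otimes\cP^{\otimes n}$. Hence it is an equivalence for all $Y$.
\end{proof}

So for $\cO(0)\simeq *$, Theorem~\ref{t:second} and Theorem~\ref{t:action} below apply to every stage of the tower. If also $\cO(1)\simeq *$, one can instead combine Theorem~\ref{t:first} with the equivalence $\hBi_N(\cP,\cO)\simeq\Omega\,\hOp_N(\cP,\cO)$ of \cite{Du}. This expresses the stages by maps of truncated operads, as in \cite{Tu}.

\part{Delooping and the action of little cubes}\label{part2}

In this part $\cP=\cC_m$ with $1\le m<\infty$, and $N=\infty$. We write $W(\cO)=\hWb(\cC_m,\cO)$, pointed at the structure map.

\section{Natural actions}

\begin{definition}
A \emph{natural action} is an operad $\cD$ equivalent to $\cC_{m+1}$, together with a lift of the functor $W$, from operads under $\cC_m$ to pointed spaces, to a functor to $\cD$-algebras. Algebras are pointed at their units.
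\end{definition}

Strict operads under $\cC_m$, or under $\Assoc$, model derived ones, because these operads are $\Sigma$-cofibrant \cite{HRY}. So by Subsection~\ref{ss:mult} the McClure--Smith action on the homotopy totalization \cite[\S15]{MS2} is a natural action for $m=1$. The condition on units is automatic there, since $\cC_1$ is the initial object and $W(\cC_1)\simeq *$. For general $m$, actions of this kind come from Lurie's theory of centers \cite[\S5.3.1]{HA}. We will not use the construction of any action.

\begin{theorem}\label{t:action}
For every natural action there is an equivalence of operads $\varphi\colon\cD\simeq\cC_{m+1}$ and a natural fiber sequence
\[
\varphi^*\Omega^{m+1}\cM(\cC_m,\cO)\to W(\cO)\to\cO(0)
\]
whose first map is a map of $\cD$-algebras. For $m=1$ any equivalence $\varphi$ can be used.
\end{theorem}

The last sentence follows from the rest. By \cite[Theorem 8.5]{Ho}, every automorphism of $\cC_2$ is homotopic to the identity or to a reflection, and a reflection changes $\Omega^2X$ into a naturally isomorphic algebra.

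We first identify the action on operads built from algebras, and then on operads built from groups. All of these lie under and over $\cC_m$. For such an operad $\cQ$, let $\overline W(\cQ)$ be the fiber of $W(\cQ)\to W(\cC_m)$ over the identity. It is a $\cD$-algebra.

\subsection{$\cB$-construction}
Let $\cE=\Assoc\otimes\cC_m$ be the Boardman--Vogt tensor product. Its algebras are monoids $Z$ on which $\cC_m$ acts by monoid homomorphisms. The operad $\cE$ is equivalent to $\cC_{m+1}$ \cite{BFV}, and $\cE(0)=*$. We will use that every derived self-map of $\cC_{m+1}$ is an equivalence \cite[Theorem B]{HKK}. In the zigzag
\begin{equation}\label{eq:dunn}
\cC_{m+1}\longleftarrow\cC_1\otimes\cC_m\longrightarrow\cE
\end{equation}
the left map is an equivalence by the additivity theorem (see \cite{BaM}). So the right map is one as well, and we use \eqref{eq:dunn} to identify $\cE$ with $\cC_{m+1}$.

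For an $\cE$-algebra $Z$, define an operad $\cB Z(k)=\cC_m(k)\times Z$ with composition
\[
(c,z)\bigl((d_1,z_1),\dots,(d_k,z_k)\bigr)=\bigl(c(d_1,\dots,d_k),\;z\cdot c(z_1,\dots,z_k)\bigr).
\]
It lies under $\cC_m$ by $c\mapsto(c,1)$, and over $\cC_m$ by projection. Write $c_i\in\cC_m(1)$ for the $i$-th cube of $c$.

For a $\cC_m(1)$-space $X$, let $\underline X$ be the weak bimodule equal to $X$ in every arity, with trivial right action and with left action $c\circ_ia=c_i(a)$. As a weak bimodule, $\cB Z=\cC_m\times\underline Z$. Put $Y=\cC_m\times\underline{\cC_m(1)}$. The projection $Y\to\cC_m$ is an equivalence, and each $z\in Z$ gives a map of weak bimodules over $\cC_m$,
\begin{equation}\label{eq:fz}
f_z\colon Y\to\cB Z,\qquad f_z(d,g)=(d,g(z)).
\end{equation}

\begin{lemma}\label{l:B}
Evaluation in arity zero is an equivalence $\overline W(\cB Z)\to Z$, with inverse $z\mapsto f_z$. There is an equivalence of operads $\varphi\colon\cD\to\cE$ for which evaluation becomes a natural equivalence of $\cD$-algebras $\overline W(\cB Z)\simeq\varphi^*Z$.
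\end{lemma}

\begin{proof}
The map $\hWb(Y',\underline Z)\to\Map(Y'(0),Z)$ is an equivalence for free weak bimodules $Y'$, hence for all $Y'$. So $\overline W(\cB Z)\simeq\hWb(\cC_m,\underline Z)\simeq Z$. Evaluating $f_z$ at $g=\id$ gives $z$.

We obtain a $\cD$-algebra structure on the forgetful functor $v$ from the $\infty$-category of $\cE$-algebras to spaces. This is a map of operads $\cD\to\End(v)$. The functor $v^k$ is corepresented by the free algebra on $k$ points, so
\[
\End(v)(k)\simeq\coprod_{j\ge0}\cE(j)\times_{\Sigma_j}\{1,\dots,k\}^j.
\]
Thus each component has a multidegree $(d_1,\dots,d_k)$, which counts the occurrences of each variable. The tautological map $\cE\to\End(v)$ is the inclusion of the part of multidegree $(1,\dots,1)$.

Take an operation of $\cD$, and insert an element of $\cD(0)$ into all its inputs but the $i$-th. The resulting unary operation has degree $d_i$. It lies in the connected space $\cD(1)$, which contains the identity, so $d_i=1$. Therefore $\cD\to\End(v)$ factors through a map $\varphi\colon\cD\to\cE$. This map is an equivalence by \cite[Theorem B]{HKK}.
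\end{proof}

\subsection{Operads of a group}
Let $G$ be a topological group and $I=[0,1]$. The sequence $G^\bullet$ is an operad, in which the $i$-th coordinate of the outer operation multiplies all coordinates of the $i$-th inner operation from the left. More generally, put
\[
\cQ_G(k)=\cC_m(k)\times\Map(I^m,G)^k.
\]
Regard $(c;h_1,\dots,h_k)$ as the $k$-tuple of self-maps $(t,a)\mapsto(c_i(t),h_i(t)a)$ of $I^m\times G$. Composition of maps makes $\cQ_G$ an operad, and the inclusion of constant functions $\cC_m\times G^\bullet\subset\cQ_G$ is an equivalence.

The space $\Omega^mG$ is an $\cE$-algebra under pointwise multiplication and the usual action of $\cC_m$. Apply $\Omega^m$ to the natural zigzag of $\cC_1$-algebra equivalences between $G$ and $\Omega BG$. This shows that \eqref{eq:dunn} identifies $\Omega^mG$ with the $\cC_{m+1}$-algebra $\Omega^{m+1}BG$. Since $c(z_1,\dots,z_k)\circ c_i=z_i$, the formula
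\[
b\colon\cB\Omega^mG\to\cQ_G,\qquad b(c,z)=(c;z\circ c_1,\dots,z\circ c_k),
\]
defines a map of operads under and over $\cC_m$.

\begin{lemma}\label{l:G}
The map $b$ induces an equivalence on $\overline W$.
\end{lemma}

\begin{proof}
As a weak bimodule, $\cQ_G=\cC_m\times M$ with $M(k)=\Map(I^m,G)^k$. The right action on $M$ restricts functions to little cubes, and the left action adds constant functions $1$. Apply Lemma~\ref{l:kappa} with $e$ the evaluation at the center $o$ of $I^m$. It gives
\[
\overline W(\cQ_G)\simeq\hWb(Y,M)\simeq\Map_*(\kappa Y,G).
\]
The map $b\circ f_z$ sends $(d,g)\in Y(1)=\cC_m(1)^2$ to an element whose value under $e$ is $g(z)(d(o))$. So it corresponds to $z\circ\beta$, where
\[
\beta\colon\kappa Y\to\R^m/(\R^m\setminus\operatorname{int}I^m)\simeq S^m,\qquad\beta(d,g)=g^{-1}(d(o)),
\]
and $g$ is extended to an affine map of $\R^m$.

Since $Y(0)\simeq *$, the space $\kappa Y$ is equivalent to the mapping cone of $\cC_m(2)\subset\cC_m(1)^2$. The formula for $\beta$ defines a map of pairs
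\[
(\cC_m(1)^2,\cC_m(2))\to(\R^m,\R^m\setminus\operatorname{int}I^m).
\]
The first members are contractible. On the second members the map is homotopic to the direction from the center of one cube to that of the other, which is an equivalence $\cC_m(2)\to S^{m-1}$. So $\beta$ is an equivalence, and Lemma~\ref{l:B} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:action}]
The operad $G^\bullet$ is a model of the cocartesian $\infty$-operad on $BG$. By \cite[Theorem 2.4.3.18 and Proposition 2.4.3.9]{HA}, there are natural equivalences
\[
\cM(\cC_m\times G^\bullet,\cO)\simeq\Map(BG,\cM(\cC_m,\cO)),\qquad\cM(\cC_m,G^\bullet)\simeq BG.
\]
Given $\cO$ under $\cC_m$, choose $G$ naturally so that $BG$ is the base component of $\cM(\cC_m,\cO)$. The inclusion of this component corresponds to a natural map $\epsilon\colon\cC_m\times G^\bullet\to\cO$ under $\cC_m$. By construction the inclusion is the composite
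\[
BG\xrightarrow{(*,\id)}\cM(\cC_m,\cC_m)\times BG\simeq\cM(\cC_m,\cC_m\times G^\bullet)\xrightarrow{\ \epsilon_*\ }\cM(\cC_m,\cO).
\]
Apply $\Omega^{m+1}$ and the natural equivalence of Theorem~\ref{t:second}. We find that $\epsilon$ induces an equivalence $\overline W(\cC_m\times G^\bullet)\to\Phi(\cO)$. By Lemmas~\ref{l:B} and~\ref{l:G}, the required map of $\cD$-algebras is
\[
\varphi^*\Omega^{m+1}BG\simeq\overline W(\cB\Omega^mG)\xrightarrow{\simeq}\overline W(\cQ_G)\xleftarrow{\simeq}\overline W(\cC_m\times G^\bullet)\to W(\cO).\qedhere
\]
\end{proof}

\section{Framed long knots}

Let $Z$ be the space of smooth self-embeddings of $\R\times D^{n-1}$ that are the identity outside $I\times D^{n-1}$. This is Budney's model of the space of framed long knots in $\R^n$ \cite{Bu}. It is a monoid under composition, and $\cC_1$ acts on it by rescaling and juxtaposition, so it is an $\cE$-algebra for $m=1$. In Budney's action, squares placed side by side act by juxtaposition and stacked squares act by composition. So \eqref{eq:dunn} identifies his action with this one, up to a reflection.

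Let $\cO(k)$ be the space of orientation preserving embeddings of $k$ copies of $\operatorname{int}(I\times D^{n-1})$ into one copy. This is a model of the framed little $n$-discs operad, and $c\mapsto c\times\id$ is the standard map $\cC_1\to\cO$. Thus $W(\cO)$ is the totalization of any equivalent multiplicative operad, such as the framed Kontsevich operad used in \cite{Sa}.

\begin{theorem}\label{t:knots}
For $n\ge4$, the space $Z$ with Budney's action and the space $W(\cO)$ with the McClure--Smith action are equivalent $E_2$-algebras. Both are equivalent to $\Omega^2\cM(\cC_1,\cO)$.
\end{theorem}

\begin{proof}
The formula $(c,z)\mapsto z\circ(c\times\id)$ defines a map of operads $\cB Z\to\cO$ under $\cC_1$. By Lemma~\ref{l:B} we get a map of $\cD$-algebras
\[
\xi\colon\varphi^*Z\simeq\overline W(\cB Z)\to W(\cO).
\]
It suffices to prove that $\xi$ is an equivalence. Then, by Theorem~\ref{t:action}, both sides are the stated double loop space, on which $\varphi$ and reflections have no effect.

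Fix disjoint closed intervals $J_0<\dots<J_r$ in $(0,1)$. For a nonempty $T\subset\{0,\dots,r\}$, let $X_T$ be the complement in $\R$ of the $J_t$, $t\in T$, and let $H_T$ be the convex hull of these intervals. Let $Z_T$ be the space of orientation preserving embeddings $X_T\times\operatorname{int}D^{n-1}\to\R\times\operatorname{int}D^{n-1}$ that are the identity outside $I\times D^{n-1}$. For $n\ge4$, the connectivity of the restriction map
\begin{equation}\label{eq:gw}
Z\to\holim_TZ_T
\end{equation}
tends to infinity with $r$. This is the convergence theorem of embedding calculus \cite{GW,GK}; see \cite{Si1,Sa} for knots and framed knots.

Let $Z'_T\subset Z_T$ consist of the embeddings that are the identity outside $H_T\times D^{n-1}$. This inclusion is an equivalence. To see it, take an isotopy of $\R$ that pushes the endpoints of $I$ inwards to those of $H_T$ and fixes the bounded components of $X_T$. Conjugating by it and restricting to $X_T$ deforms $Z_T$ into $Z_T'$ and preserves $Z_T'$.

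Rescaling $H_T$ and the bounded components of $X_T$ identifies $Z'_T$ with $\cO(|T|-1)$. Under this identification the restrictions $Z'_T\to Z'_{T'}$, $T\subset T'$, are order preserving operations of the weak bimodule $\cO$. Such operations form a topological category equivalent to $\Delta$, and $W(\cO)$ is the limit of $\cO$ over it, as in Subsection~\ref{ss:mult}. The resulting functor $T\mapsto[\,|T|-1\,]$ is homotopy initial in $\Delta_{\le r}$ \cite[Theorem 6.7]{Si1}. So $W(\cO)$ is the limit of a tower with stages $\holim_TZ'_T$.

By \eqref{eq:fz}, the map that $\xi$ induces to this stage comes from the maps
\[
\{g\in\cC_1(1)\mid g(I)\subset H_T\}\times Z\to Z'_T,\qquad(g,z)\mapsto g(z)|_{X_T\times\operatorname{int}D^{n-1}}.
\]
They are natural in $T$, and the first factor is contractible. As maps to $Z_T$ they extend, by the same formula, to all $g$ in the contractible space $\cC_1(1)$. Taking $g=\id$ shows that the induced map to $\holim_TZ_T$ is homotopic to \eqref{eq:gw}. Hence the maps from $Z$ to the stages become arbitrarily highly connected, and $\xi$ is an equivalence.
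\end{proof}

\end{document}
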